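\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bc}{\mathbf{c}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks
\begin{document}

\title{Explicit and transcendental energy levels\\ of the quantum two-body problem on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two quantum particles of arbitrary masses on the sphere ${\bf S}^n$, $n\geqslant2$, with Coulomb or oscillator interaction are considered. All energy levels are labelled by quantum numbers, and their asymptotics for strong coupling is found explicitly, including the constant term. The asymptotic formula is exact precisely for the levels computed by Shchepetilov. Every other level has a factorially divergent expansion and satisfies no algebraic differential equation as a function of the coupling constant.

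\vskip 12pt
\noindent Mathematics Subject Classification: 81Q15, 81Q80, 34M40, 12H05.
\end{abstract}

\section{Introduction}

In 1940 E.~Schr\"odinger computed the energy levels of one particle in the Coulomb field on the sphere ${\bf S}^3$ \cite{Schr}. In 1979 P.W.~Higgs \cite{Higgs} and H.I.~Leemon \cite{Leemon} explained the solvability of the Coulomb and oscillator problems on ${\bf S}^n$ by hidden symmetries. E.G.~Kalnins, W.~Miller and G.S.~Pogosyan showed in 2000 that a complex change of variables turns one of these problems into the other \cite{KMP}.

For two particles on a sphere the motion of the centre of mass does not separate, and the isometry group reduces the spectral problem only to systems of coupled radial equations. Some explicit series of levels were found on ${\bf S}^2$ by A.V.~Shchepetilov in 1999 \cite{Sh99}, and on ${\bf S}^3$ by I.E.~Stepanova and A.V.~Shchepetilov in 2000 \cite{StSh}.

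In 2005 A.V.~Shchepetilov treated all dimensions \cite{Sh}. He found the common eigenvectors of the invariant operators that enter the Hamiltonian. Each of them gives a scalar radial equation, which for the Coulomb and oscillator potentials reduces to the Heun equation. In two families it reduces further to the hypergeometric equation and yields explicit levels, so the problem is quasi exactly solvable. The levels of the remaining Heun equations and of the coupled systems were left undetermined.

For a different interaction, the inverse chord length, P.-F.~Loos and P.M.W.~Gill found polynomial eigenfunctions at special radii of the sphere \cite{LG}. One of the unsolved Heun equations of \cite{Sh} also arises for a Pauli particle on ${\bf S}^3$. In 2026 A.E.~Alizzi and Z.K.~Silagadze observed that a closed formula proposed for its spectrum is not supported by polynomial solutions \cite{AS}. We know of no addition to the list of explicit levels in \cite{Sh}, and of no published proof that another method could not give closed formulas for further levels.

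Here we extend the formulas of \cite{Sh} to asymptotic formulas for \emph{all} levels, for all masses and dimensions, and prove a dichotomy. Either a level is in the list of \cite{Sh}, or its strong coupling expansion diverges factorially and the level is a differentially transcendental function of the coupling constant. In the second case it cannot be expressed through algebraic and elementary functions, quadratures, solutions of linear differential equations with rational coefficients, elliptic functions or Painlev\'e transcendents, even if compositions and inverse functions are allowed (see \cite{Rubel} for this class of functions).

Several ideas in the proof come from earlier work. C.M.~Bender and T.T.~Wu related high orders of perturbation theory to an exponentially small jump of the eigenvalue \cite{BW}. E.~Harrell and B.~Simon computed such jumps rigorously from Green's identity \cite{HS}. Logarithms in exponentially small terms are familiar from the hydrogen molecular ion \cite{GGHS}. The principle that the jump of a solution satisfies the linearized equation underlies the alien calculus of J.~\'Ecalle \cite{Ec}; for uses of the Stokes phenomenon in transcendence proofs see \cite{RSS}, \cite{Pat}. Our main task is to show that in the two-body problem the jump contains arbitrarily high powers of the logarithm, with no cancellation at any mass ratio, unless the level is in the list of \cite{Sh}. A linear differential equation with power series coefficients has no such solution.

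Section \ref{sRadial} describes the radial operators, and section \ref{sResult} states the theorem. In section \ref{sComplex} both potentials are reduced to one equation, and two complex eigenvalues are attached to each set of quantum numbers. Their difference is computed in section \ref{sJump}. Section \ref{sLevels} completes the proof. Standard facts on asymptotic expansions and on the Whittaker equation are recalled in appendices \ref{aAs} and \ref{aWh}.

\section{Radial operators of the two-body problem on ${\bf S}^n$}\label{sRadial}

Let the sphere have radius $R$ and dimension $n\geqslant2$, and let $\rho$ be the angle between the particles. The Hamiltonian is
$$
H=H_0+V=-\frac{\bigtriangleup_1}{2m_1}-\frac{\bigtriangleup_2}{2m_2}+V,\qquad
V=-\frac\gamma R\cot\rho\quad\text{or}\quad V=\frac12R^2\omega^2\tan^2\rho .
$$
We call $\gamma>0$, respectively $\omega>0$, the \emph{coupling constant}. We take the Friedrichs extension from smooth functions compactly supported in $0<\rho<\pi$ for the Coulomb potential, and in $0<\rho<\pi/2$ for the oscillator. The sets $\rho=0$ and $\rho=\pi$ have codimension at least two, so these are the operators studied in \cite{Sh}. Put
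$$
m=\frac{m_1m_2}{m_1+m_2},\qquad \alpha=\frac{m_2}{m_1+m_2},\qquad\beta=1-\alpha,\qquad a=\frac{n-1}2 .
$$
The letters $C,c$ denote positive constants, which may change from line to line.

We use the following facts from \cite[theorem 1 and section 5]{Sh}. The operator $H$ is an orthogonal sum of radial operators, each repeated finitely many times. They are labelled by \emph{sectors}, that is, by pairs of integers $p\geqslant q\geqslant0$, with $q\leqslant1$ if $n=2$. A radial operator acts on functions of $\rho$ with values in a Hermitian space $\mathcal V$ of dimension $\nu+1$, where $\nu=p-q$.

For $n\geqslant3$ the space $\mathcal V$ consists of the $\SO(n-1)$-fixed vectors in the $\SO(n+1)$-module with highest weight $(p,q,0,\dots,0)$. For $n=3$ both weights $(p,\pm q)$ occur, and everything below applies to either. Two operators act on $\mathcal V$: the generator $J$ of rotations in the plane of the first two coordinates, and the Casimir operator $\Lambda\geqslant0$ of the subgroup $\SO(n)$ that fixes the first coordinate vector. In \cite{Sh} they are denoted by $D_0$ and $-D_2$. For $n=2$ the space $\mathcal V$ lies in the module of dimension $2p+1$ and is spanned by the eigenvectors of $\ii J$ with eigenvalues congruent to $\nu$ modulo $2$.

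In all cases $\ii J$ has simple eigenvalues $-\nu,-\nu+2,\dots,\nu$. In its eigenbasis $\Lambda$ is tridiagonal, the entries next to the diagonal are nonzero, and the diagonal part is
$$
\Lambda_0=\tfrac12(C_{pq}+J^2),\qquad C_{pq}=p(p+n-1)+q(q+n-3).
$$
Consequently
\begin{equation}\label{Lt}
\Lambda(t):=e^{tJ}\Lambda e^{-tJ}=\Lambda_0+(\Lambda-\Lambda_0)\cos2t+\tfrac12[J,\Lambda]\sin2t .
\end{equation}
In the notation of \cite{Sh} this is $-D_2\cos^2t-D_1\sin^2t-D_3\sin2t$. After multiplication of wave functions by $\sin^a\rho$, the radial part of $2mR^2H_0+a^2$ is therefore $-\partial_\rho^2+Q(\rho)$, where
$$
Q(\rho)=\frac{a(a-1)+W(\rho)}{\sin^2\rho}-\alpha\beta J^2,\qquad W(\rho)=\beta\Lambda(\alpha\rho)+\alpha\Lambda(-\beta\rho).
$$
We separate the one-body part by writing
$$
Q(\rho)=\frac{a(a-1)+\Lambda}{\sin^2\rho}+Y(\rho),\qquad Y(\rho)=\frac{W(\rho)-\Lambda}{\sin^2\rho}-\alpha\beta J^2 .
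$$

\begin{lemma}\label{lBasis}
The space $\mathcal V$ has an orthonormal basis $u_q,\dots,u_p$ such that $\Lambda u_j=j(j+n-2)u_j$, the matrix of $J$ is real and skew-symmetric, and $J_{ij}=0$ unless $|i-j|=1$.
\end{lemma}
\begin{proof}
Let $n\geqslant3$. By the branching rules, $\mathcal V$ is spanned by the zonal vectors $u_j$ of the $\SO(n)$-modules of spherical harmonics of degrees $j=q,\dots,p$. The operator $J$ is a component of an $\SO(n)$-vector, so it changes the degree by at most one. The rotation through $\pi$ in the plane of the second and third coordinates reverses $J$ and multiplies $u_j$ by $\pm1$. Hence $J_{jj}=0$.

For $n=2$ the operator $\Lambda$ is the square of the $\SO(2)$-weight. This weight is changed by $\pm1$ under $J$ and is reversed by $e^{\pi J}$. Thus each of $1,4,\dots,p^2$ occurs once in each eigenspace of $e^{\pi J}$, and $0$ occurs in the larger one.

In both cases the phases of the $u_j$ can be chosen successively to make $J$ real.
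\end{proof}

From now on matrices refer to this basis. Put
\begin{equation}\label{yj}
P=\diag\big((-1)^j\big),\qquad U=e^{\pi\alpha J},\qquad y_j=\alpha\beta\big(C_{pq}-2j(j+n-2)\big).
\end{equation}
The matrix $U$ is real orthogonal, and the numbers $y_j$ are distinct.

\begin{lemma}\label{lY}
The matrix $Y(\rho)$ is symmetric and meromorphic in $\mathbb C$. It is real for real $\rho$, and $|Y(\rho)|\leqslant C(1+|\sin\rho|^{-2})$. It is holomorphic at zero, $Y(0)=\diag(y_j)$, and $\rho^{-|i-j|}Y_{ij}(\rho)$ is even and holomorphic at zero. Moreover,
\begin{equation}\label{Qsym}
Q(-\rho)=PQ(\rho)P,\qquad Q(\rho+\pi)=UQ(\rho)U^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
Formula (\ref{Lt}) gives $|W|\leqslant Ce^{2|\IM\rho|}$ and $W=\Lambda+2\alpha\beta\rho^2(\Lambda_0-\Lambda)+O(\rho^3)$. This proves the bound and gives $Y(0)$. Relations (\ref{Qsym}) follow from $PJP=-J$, the $\pi$-periodicity of $\Lambda(t)$, and $\alpha+\beta=1$. By (\ref{Lt}) and lemma \ref{lBasis}, $Y_{ij}=0$ for $|i-j|>2$. The entries with $|i-j|=1$ are odd. Those with $|i-j|=2$ are even and vanish at zero.
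\end{proof}

We call an index $\ell$, $q\leqslant\ell\leqslant p$, \emph{exceptional} if
\begin{equation}\label{exc}
p=\ell=q,\qquad\text{or}\qquad p-1=\ell=q+1\ \text{ and }\ m_1=m_2 .
\end{equation}

\begin{lemma}\label{lExc}
If $u_\ell$ is an eigenvector of $U$, then $\ell$ is exceptional. If $\ell$ is exceptional, then $Y(\rho)u_\ell=y_\ell u_\ell$ for all $\rho$. In the two cases of (\ref{exc}) one has $y_\ell=0$ and $y_\ell=1$ respectively.
\end{lemma}
\begin{proof}
Expand $u_\ell$ in the eigenbasis of $\ii J$. Since $u_\ell$ is an eigenvector of the tridiagonal matrix $\Lambda$, its two extreme coordinates are nonzero, and no two neighbouring coordinates vanish together. Neighbouring eigenvalues of $U$ have ratio $e^{\pm2\pi\ii\alpha}\ne1$. So if $u_\ell$ is an eigenvector of $U$, its nonzero coordinates are exactly those at $s=\nu,\nu-4,\dots,-\nu$.

At each such $s$ the eigenvalue equation for $\Lambda$ reads $2\ell(\ell+n-2)=C_{pq}-s^2$. Hence $\nu=0$ or $\nu=2$. For $\nu=2$ this equation means $\ell=p-1$, and the equality of the eigenvalues of $U$ at $s=\pm2$ means $\alpha=1/2$.

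If $\nu=0$, then $J=0$ and $Y=0$. In the second case of (\ref{exc}), lemma \ref{lBasis} gives $J^2u_\ell=-4u_\ell$, so $\Lambda_0u_\ell=\Lambda u_\ell$. Also $W=\Lambda_0+(\Lambda-\Lambda_0)\cos\rho$. Thus $Yu_\ell=u_\ell$.
\end{proof}

\section{Classification of the energy levels}\label{sResult}

Put $g=2mR\gamma$ and $\mu=\sqrt{mR^4\omega^2+1/4}$. In a fixed sector the energies $E$ correspond to the eigenvalues $\cE$ of
\begin{align*}
\cH&=-\partial_\rho^2+Q-g\cot\rho, & \cE&=2mR^2E+a^2 &&\text{(Coulomb)},\\
\cH&=-\partial_\rho^2+Q+\frac{\mu^2-1/4}{\cos^2\rho}, & \cE&=2mR^2E+a^2+\mu^2-\tfrac14 &&\text{(oscillator)}.
\end{align*}
These are self-adjoint holomorphic families of type (B) with compact resolvent. Their eigenvalues, counted with multiplicity, are therefore the values of a sequence of real analytic functions of the coupling constant on $(0,\infty)$ \cite[chapter VII, \S\S3--4]{Kato}. An \emph{energy level} is one of the corresponding functions $E$.

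Omitting $Y$ from $\cH$ gives a direct sum $\cH^0$ of scalar one-body operators. Put
$$
L_j=j+\frac{n-1}2\quad\text{(Coulomb)},\qquad L_j=\frac j2+\frac n4\quad\text{(oscillator)}.
$$
Note that $L_j\geqslant1/2$. The $j$-th summand of $\cH^0$ has the simple eigenvalues \cite{Schr,Higgs,Leemon}
\begin{equation}\label{EN}
\cE_N=N^2-\frac{g^2}{4N^2}\quad\text{(Coulomb)},\qquad \cE_N=(\mu+2N)^2\quad\text{(oscillator)},
\end{equation}
where $N-L_j\in\mathbb Z_+=\{0,1,2,\dots\}$.

A function $f$ on a half-line is called \emph{differentially transcendental} if it satisfies no equation $\mathcal P(f,f',\dots,f^{(r)})=0$ near $+\infty$, where $\mathcal P$ is a nonzero polynomial with coefficients meromorphic at infinity. For real analytic $f$ this excludes algebraic differential equations with polynomial coefficients on any interval.

\begin{theorem}\label{main}
Let $n\geqslant2$ and $m_1,m_2,R>0$. The energy levels of the sector $(p,q)$ are in one-to-one correspondence with the pairs of integers $(\ell,k)$, $q\leqslant\ell\leqslant p$, $k\geqslant0$, in such a way that the following holds. Put $N=k+L_\ell$ and write the level as
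\begin{align}
E&=-\frac{m\gamma^2}{2N^2}+\frac{N^2-a^2+\eps(z)}{2mR^2}, & z&=\frac{mR\gamma}N &&\text{\rm(Coulomb)},\label{EC}\\
E&=\frac{4N(\mu+N)+\frac14-a^2+\eps(z)}{2mR^2}, & z&=\mu+N &&\text{\rm(oscillator)}.\label{EO}
\end{align}
\begin{enumerate}
\item As $z\to+\infty$ there is an asymptotic expansion $\eps(z)\sim\sum_{r\geqslant0}\eps_rz^{-r}$ with
$$
\eps_0=y_\ell=\frac{m_1m_2}{(m_1+m_2)^2}\Big(p(p+n-1)+q(q+n-3)-2\ell(\ell+n-2)\Big).
$$
For the Coulomb potential it contains only even powers. For the oscillator, $\eps(z)$ is its Borel sum for large $z$.
\item If $\ell$ satisfies (\ref{exc}), then $\eps(z)=\eps_0$ for all values of the coupling constant.
\item In all other cases
$$
\limsup_{r\to\infty}\left(\frac{|\eps_r|}{r!}\right)^{1/r}=\frac1{2\pi},
$$
and $E$ is a differentially transcendental function of the coupling constant.
\end{enumerate}
\end{theorem}

\begin{remark}
The levels in the second claim are exactly those of \cite[section 6]{Sh}.\footnote{In the final oscillator formula of the arXiv version of \cite{Sh}, the term $1/(4R^4m^2)$ under the radical should be read as $1/(4R^4m\omega^2)$.} The labelling of the whole spectrum and the first and third claims are the new part of the theorem.
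\end{remark}

\begin{remark}
For $n=3$, $m_1=m_2$ and $q=p-1$ the matrix $Q$ is diagonal, with entries $\frac14+p(p\pm\cos\rho)/\sin^2\rho$. Up to the constant, this gives the radial Pauli operators of \cite{AS}. Hence all their Coulomb levels are differentially transcendental.
\end{remark}

\section{The spectral equation in the complex domain}\label{sComplex}

In this section and the next we fix $p,q,\ell,k$, and hence $N$. We write $\cE=\cE_N+\eps$, where $\eps$ ranges over a bounded subset of $\mathbb C$.

\subsection{A common form for the two potentials}

Consider the equation $\cH u=\cE u$. For the Coulomb potential put $\theta=\rho$, $\kappa=z$, $b=1$ and $w=u$. For the oscillator use the substitution of \cite{KMP}:
$$
\cos\rho=e^{\ii\theta},\qquad\kappa=-\ii z,\qquad b=\Big(\frac{d\rho}{d\theta}\Big)^2=\frac{1-\ii\cot\theta}2,\qquad u=b^{1/4}w .
$$
Let $L=\diag(L_j)$, and let a prime denote $d/d\theta$. In both cases the equation becomes
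\begin{equation}\label{eq}
\begin{gathered}
w''=Mw,\qquad M=\kappa^2-2N\kappa\cot\theta+K,\\
K=-N^2+\frac{L(L-1)}{\sin^2\theta}+b(\theta)\big(Y(\rho(\theta))-\eps\big).
\end{gathered}
\end{equation}
For the oscillator this follows from the Liouville transformation and the identities
$$
\frac b{\cos^2\rho}=b-1,\qquad\frac b{\sin^2\rho}=\frac1{4\sin^2\theta},\qquad b^{1/4}(b^{-1/4})''=\frac{b-1}4-\frac3{16\sin^2\theta}.
$$
Near zero $b=b_0\theta^{\sigma-2}(1+O(\theta))$. Here $\sigma=2$, $b_0=1$ for the Coulomb potential, and $\sigma=1$, $b_0=1/(2\ii)$ for the oscillator.

We allow $\kappa$ to be complex and consider (\ref{eq}) in the $\theta$-plane cut along $(-\infty,0]$ and $[\pi,\infty)$. For the oscillator, $\rho$ is the principal value of $\arccos e^{\ii\theta}$ in the upper half-plane, continued through $(0,\pi)$; the physical interval is the positive imaginary axis. For $|\theta|<\pi$ this $\rho$ is an odd function of $\theta^{1/2}$. It satisfies $\rho(\pi+\theta)=\pi-\rho(\theta)$ in the upper half-plane, and hence $\rho(\pi+\theta)=\pi+\rho(\theta)$ in the lower one.

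Put $\Pi=e^{2\pi\ii(L-N)}$. This matrix is $1$ for the Coulomb potential and $(-1)^\ell P$ for the oscillator. Let $M_\pm$ be the restrictions of $M$ to the closed upper and lower half-planes with $\pi\mathbb Z$ removed. Since $M-bQ$ is scalar and $\pi$-periodic, (\ref{Qsym}) gives
\begin{equation}\label{per}
M_+(\pi+\theta)=U\Pi\,M_+(\theta)\,(U\Pi)^{-1},\qquad M_-(\pi+\theta)=UM_-(\theta)U^{-1}.
\end{equation}
Under continuation around zero we have
\begin{equation}\label{mon}
M(e^{-2\pi\ii}\theta)=\Pi M(\theta)\Pi .
\end{equation}

Throughout we use the notation
$$
h=1/\kappa,\qquad x=\kappa\theta,\qquad\Omega(v,w)=v^Tw_x-v_x^Tw .
$$
Since $M$ is symmetric, $\Omega$ is a symplectic form on the space of solutions. As $h\to0$ with $x$ fixed, (\ref{eq}) tends to the diagonal Whittaker system
\begin{equation}\label{Wh}
w_{xx}=\Big(1-\frac{2N}x+\frac{L(L-1)}{x^2}\Big)w .
\end{equation}

By lemma \ref{lY}, the substitution $w=x^LF$ turns (\ref{eq}) into $xF_{xx}+2LF_x=BF$, where $B$ is holomorphic in $(x,h^{1/2},\eps)$ for $|hx|<\pi$. The matrices $r(r-1+2L)$, $r\geqslant1$, are invertible. So the Frobenius method gives a matrix solution
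$$
\Phi=x^LF(x,h^{1/2},\eps),\qquad F|_{x=0}=1,
$$
with $F$ holomorphic in the same domain. Linear combinations of its columns are called \emph{regular solutions}. For two of them $\Omega\to0$ as $x\to0$, even if they correspond to different values of $\eps$. In particular, the regular solutions form a Lagrangian subspace $\mathcal R$. For physical values of $\kappa$ they satisfy the Friedrichs boundary condition at $\rho=0$, because $u/\sin^a\rho$ is holomorphic there and its $j$-th component is $O(\rho^j)$.

\subsection{Spectral problems on rays}

Let $\Sigma_+=\{|\kappa|>\kappa_0,\ -9\pi/8<\arg\kappa<\pi/8\}$, and let $\Sigma_-$ be the complex conjugate sector. A complex number $\zeta$ with $|\zeta|=1$ is an \emph{admissible direction} for $\kappa\in\Sigma_\pm$ if $\pm\IM\zeta>1/4$ and $\RE(\kappa\zeta)>|\kappa|/4$. Such directions form a nonempty arc.

Put $d(\theta)=\min(1,\dist(\theta,\pi\mathbb Z))$. Then $|\cot\theta|\leqslant C/d$ and, by lemma \ref{lY}, $|K|\leqslant C/d^2$. If $\pm\IM\theta\geqslant0$ and $\zeta$ is admissible, then $d(\theta+t\zeta)\geqslant d(\theta)/5$ for $t\geqslant0$.

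\begin{lemma}\label{lRic}
Let $x_0$, and then $\kappa_0$, be sufficiently large, and let $\kappa\in\Sigma_\pm$. Take a ray of admissible direction in the half-plane $\pm\IM\theta\geqslant0$. The solutions with $w,w'\to0$ along it form a Lagrangian subspace $\cU_\pm$, which does not depend on the ray. In the part of the half-plane where $|\kappa|d(\theta)\geqslant x_0/5$, this subspace is given by
\begin{equation}\label{Ric}
w'=(A-\kappa)w,\qquad |A(\theta)|\leqslant C/d(\theta)\leqslant|\kappa|/8 .
\end{equation}
The matrix $A$ is holomorphic in $\theta,\kappa,\eps$ and satisfies
\begin{equation}\label{Ric2}
A=N\cot\theta+\frac h2(A'+A^2-K).
\end{equation}
\end{lemma}
\begin{proof}
Take an admissible ray from a point $\theta_0$ with $|\kappa|d_0\geqslant x_0/5$, where $d_0=d(\theta_0)$. On this ray consider the equation
\begin{equation}\label{int}
A(\theta)=\int_\theta^\infty e^{-2\kappa(t-\theta)}\big(2N\kappa\cot t-K(t)+A(t)^2\big)\,dt .
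\end{equation}
In the supremum norm the right-hand side is at most $C/d_0+2\|A\|^2/|\kappa|$, with $C$ independent of $x_0\geqslant1$. For large $x_0$ it is a contraction of the ball $\|A\|\leqslant2C/d_0$. The fixed point is holomorphic in the parameters and satisfies (\ref{Ric2}) and the bound in (\ref{Ric}).

The solutions of (\ref{Ric}) solve (\ref{eq}) and decay along the ray at a rate of at least $|\kappa|/8$. So they form a Lagrangian subspace. Any solution with $w,w'\to0$ is $\Omega$-orthogonal to this subspace and hence belongs to it.

Away from $\pi\mathbb Z$, solutions grow at a rate of at most $C|\kappa|$ in any direction. The decay therefore persists on all rays with nearby directions and any initial point. Since the admissible directions form an arc, the subspace does not depend on the ray.
\end{proof}

Call an index $j$ \emph{resonant} if $N-L_j\in\mathbb Z_+$. The index $\ell$ is resonant.

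\begin{proposition}\label{pRay}
Fix a closed disc centred at $y_\ell$ that contains no other $y_j$. For large $\kappa_0$ and $\kappa\in\Sigma_\pm$, exactly one value $\eps=\eps_\pm(\kappa)$ in this disc satisfies $\mathcal R\cap\cU_\pm\ne0$. It is holomorphic in $\kappa$ and tends to $y_\ell$ as $\kappa\to\infty$. The intersection is spanned by a solution $w_\pm=\Phi\bc_\pm$ with $\bc_\pm\to u_\ell$.
\end{proposition}
\begin{proof}
Let $f_j=x^{L_j}(1+O(x))$ be the regular solution of the $j$-th scalar equation obtained from (\ref{eq}) by omitting $b(Y-\eps)$. The substitution $f_j=e^{-x}\sin^N\theta\;\Theta(\cot\theta)$ gives
$$
(1+t^2)\Theta_{tt}+2\big(\kappa+(1-N)t\big)\Theta_t+\big(N(N-1)-L_j(L_j-1)\big)\Theta=0 .
$$
The left-hand side sends $t^r$ to $\big((N-r)(N-r-1)-L_j(L_j-1)\big)t^r$ plus lower powers. So for resonant $j$ there is a polynomial solution of degree $N-L_j$, and it gives $f_j$. Thus $f_j$ decays along admissible rays. By lemma \ref{lRic} for the scalar equation, it is $O(e^{-|x|/8})$ on admissible rays from zero, uniformly in $h$. Its limit $f_j^0$ as $h\to0$ is $e^{-x}x^{L_j}$ times a real polynomial. We take $x_0$ larger than the moduli of all zeros of these polynomials.

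Fix $x_*$ with $|x_*|=x_0$ such that $hx_*$ has an admissible direction. Finitely many choices of $x_*$ cover $\Sigma_\pm$. The solution $\Phi\bc$ lies in $\cU_\pm$ if and only if $\mathcal A\bc=0$, where
$$
\mathcal A=\big(\Phi_x-(hA-1)\Phi\big)\big|_{x=x_*}.
$$
In the variable $x$, the coefficients of the contraction (\ref{int}) for $hA$ converge uniformly on the ray $x_*[1,\infty)$. Hence $\mathcal A$ tends to the corresponding diagonal matrix for (\ref{Wh}). Its nonresonant diagonal entries are nonzero by appendix \ref{aWh}.

Let $w=\Phi\bc$ on $[0,x_*]$, and continue $w$ along the ray by the element of $\cU_\pm$ with the same value at $x_*$. For resonant $j$, Green's identity gives
$$
f_j(x_*)(\mathcal A\bc)_j=\int_0^{\infty}h^2b\,f_j\,\big((Y-\eps)w\big)_j\,dx .
$$
By dominated convergence, the right-hand side divided by $h^\sigma$ tends to $I_j(y_j-\eps)\bc_j$, where
$$
I_j=b_0\int_0^\infty x^{\sigma-2}f_j^0(x)^2\,dx\ne0 .
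$$
Here the ray of integration has been rotated to the real axis.

Divide the resonant rows of $\mathcal A$ by $h^\sigma$. The resulting matrix tends, uniformly in $\eps$, to a diagonal matrix. Its resonant diagonal entries are nonzero multiples of $y_j-\eps$, and the others are nonzero constants. Rouch\'e's theorem gives a unique zero of the determinant in the disc. This zero is simple, hence holomorphic in $\kappa$. The form of the limit matrix gives the remaining claims.
\end{proof}

In each half-plane, $\overline{M(-\bar\theta;-\bar\kappa,\bar\eps)}$ equals either $M(\theta;\kappa,\eps)$ or $PM(\theta;\kappa,\eps)P$. Indeed, $\overline{\rho(-\bar\theta)}=\pm\rho(\theta)$. For the Coulomb potential also $M(-\theta;-\kappa,\eps)=PM(\theta;\kappa,\eps)P$. By uniqueness,
\begin{equation}\label{refl}
\eps_\pm(-\bar\kappa)=\overline{\eps_\pm(\kappa)},\qquad\text{and}\qquad\eps_-(\kappa)=\eps_+(-\kappa)\ \text{ for the Coulomb potential}.
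\end{equation}

Put $\delta=\eps_--\eps_+$, and let $|\arg\kappa|<\pi/8$. Green's identity on the real interval $0<\theta<\theta_1=\pi-x_0|h|$ gives
\begin{equation}\label{Green}
\delta(\kappa)\int_0^{\kappa\theta_1}h^2b\,w_-^Tw_+\,dx=\Omega(w_-,w_+)\big|_{\theta=\theta_1}.
\end{equation}
Integrating (\ref{Ric}) along the real axis, we obtain
\begin{equation}\label{decay}
|w_\pm|+|\partial_xw_\pm|\leqslant C|x|^Ce^{-\RE x},\qquad x_0|h|\leqslant\theta\leqslant\theta_1 .
\end{equation}
So the integral in (\ref{Green}) is $h^\sigma(I_\ell+o(1))$, and
\begin{equation}\label{small}
|\delta(\kappa)|\leqslant C|\kappa|^Ce^{-2\pi|\RE\kappa|}.
\end{equation}
By (\ref{refl}) this bound holds on both components of $\Sigma_+\cap\Sigma_-$. The Ramis--Sibuya theorem (appendix \ref{aAs}) now shows that $\eps_+$ and $\eps_-$ have a common Gevrey expansion
\begin{equation}\label{ehat}
\eps_\pm(\kappa)\sim\hat\eps(h)=\sum_{r\geqslant0}\hat\eps_rh^r,\qquad\hat\eps_0=y_\ell .
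\end{equation}

\section{The difference of the two complex eigenvalues}\label{sJump}

We now expand both sides of (\ref{Green}) to all orders for real $\kappa\to+\infty$. Let $\KK=\mathbb C((h^{1/2}))$. In formal calculations $\eps$ is replaced by $\hat\eps(h)$. The sign $\sim$ between a function and a series in $h$ means that, for every $r$, all sufficiently long partial sums approximate the function up to $O(h^r)$. Coefficients may be polynomials in $\log\kappa$. We write $O(h^\infty)$ for a function with zero expansion.

\subsection{Formal solutions}

Put $w=e^{-x}v$ and $\xi=1/x$, so that $h=\xi\theta$. Equation (\ref{eq}) becomes
\begin{equation}\label{veq}
\theta v'=N\theta\cot\theta\;v+\frac\xi2\big(\theta^2v''-\theta^2Kv\big).
\end{equation}
Here $\theta^2K$ is a formal power series in $\xi$ and $\theta^{1/2}$.

\begin{lemma}\label{lFormal}
Equation (\ref{veq}) has a formal matrix solution $G(\xi,\theta)\,x^{\cN(h)}$ with the following properties. The matrix $G$ is a power series in $\xi,\theta^{1/2}$ with constant term $1$, and the change $\theta^{1/2}\to-\theta^{1/2}$ turns it into $\Pi G\Pi$. The matrix $\cN=\diag(N_j)$ has entries in $\mathbb C[[h]]$, and
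\begin{equation}\label{Nj}
N_j(h)=N+c_0(y_j-y_\ell)h^\sigma+O(h^{\sigma+1}),\qquad c_0\ne0 .
\end{equation}
\end{lemma}
\begin{proof}
At first we do not require $\cN=N+\sum_{r\geqslant1}\cN_rh^r$ to be diagonal. Put $\mathcal DG=(\theta\partial_\theta-\xi\partial_\xi)G+G\cN(\xi\theta)$. The equation reads
$$
\mathcal DG=N\theta\cot\theta\;G+\frac\xi2\big(\mathcal D(\mathcal D-1)G-\theta^2KG\big).
$$
Let $G=\sum G_{rs}\xi^r\theta^s$ with $G_{00}=1$ and $G_{rr}=0$ for $r>0$. The coefficient of $\xi^r\theta^s$ in the equation expresses $(s-r)G_{rs}$ if $s\ne r$, and $\cN_r$ if $s=r$, through the unknowns attached to proper divisors of this monomial. So a solution exists and is unique. Uniqueness and (\ref{mon}) give the symmetry of $G$ and show that $\cN$ commutes with $\Pi$.

The coefficients with $s\leqslant\sigma$ do not change if $Y-\hat\eps$ is replaced by $Y(0)-y_\ell$. Thus $\cN$ can be computed modulo $h^{\sigma+1}$ from scalar equations. For a scalar equation $\cN$ is the residue of $v'/v$ at $\theta=0$, because $(\theta\partial_\theta-\xi\partial_\xi)\log G$ contains no monomials $\xi^r\theta^r$. The series $v'/v=\sum h^rA_r$ solves (\ref{Ric2}). For the $j$-th equation this gives
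$$
A_0=N\cot\theta,\qquad A_1=\frac{N(N-1)-L_j(L_j-1)}{2\sin^2\theta}-\frac b2(y_j-y_\ell),\qquad A_2=\frac12A_1'+A_0A_1 .
$$
For the oscillator the residue of $A_1$ is $\frac\ii4(y_j-y_\ell)$. For the Coulomb potential it is zero, and the residue of $A_2$ is $-\frac N2(y_j-y_\ell)$. Therefore
$$
\cN=N+c_0h^\sigma\big(Y(0)-y_\ell+O(h)\big),\qquad c_0\neq0 .
$$

Since the $y_j$ are distinct, $\cN$ is diagonalized by a unique matrix series $1+O(h)$ with unit diagonal. By uniqueness this series commutes with $\Pi$. Multiplying $G$ by it on the right finishes the proof.
\end{proof}

This formal solution gives two expansions in $h$. At fixed $\theta$ we get the \emph{outer solution}
$$
\widehat X(\theta)=G(h/\theta,\theta)\,\theta^{\cN(h)}=\sum_{r\geqslant0}h^rX_r(\theta),\qquad X_0=\sin^N\theta .
$$
Each $X_r$ is $\theta^{N-r}$ times a polynomial in $\log\theta$ whose coefficients are power series in $\theta^{1/2}$. Equation (\ref{veq}) expresses $(X_r\sin^{-N}\theta)'$ through $X_0,\dots,X_{r-1}$. By induction these power series converge for $|\theta|<\pi$. Moreover,
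\begin{equation}\label{eta}
\widehat X(e^{-2\pi\ii}\theta)=\Pi\widehat X(\theta)\,\eta,\qquad\eta=\diag(\eta_j):=\Pi e^{-2\pi\ii\cN}.
\end{equation}
By (\ref{Nj}) the series $\eta_j$ are distinct, and $\eta_j$ is nonconstant for $j\ne\ell$.

At fixed $x$, equation (\ref{eq}) is (\ref{Wh}) with an additional term $\sum h^sB_s(x)w$, where $s=1,\frac32,2,\dots$. Each $B_s$ is a Laurent polynomial in $x^{1/2}$ and is $O(|x|^{s-1})$ at infinity. Let $\mathcal S$ be the space of solutions of this equation that are formal Laurent series in $h^{1/2}$ with coefficients holomorphic on the Riemann surface of $\log x$. Cauchy data at one point identify $\mathcal S$ with $\KK^{2\nu+2}$, and $\Omega$ is a symplectic form on it.

Applying fact (W1) of appendix \ref{aWh} order by order, we obtain the \emph{inner solution} $\widehat\Psi=\sum_{s\geqslant0}h^s\Psi_s(x)$, with columns $\psi_j\in\mathcal S$. It is determined by the following condition: as $x\to\infty$ in $|\arg x|<3\pi/2$, the asymptotic expansion of $\Psi_s$ is the coefficient of $h^s$ in
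\begin{equation}\label{inner}
e^{-x}G(1/x,hx)\,x^{\cN(h)} .
\end{equation}
In particular, $e^x\Psi_s=O(|x|^{N+s})$ up to powers of $\log|x|$.

\subsection{The Stokes matrix}

By (\ref{mon}), the formula $(Tw)(x)=\Pi w(e^{-2\pi\ii}x)$ defines a $\KK$-linear symplectic map of $\mathcal S$. Let $\widehat\Phi$ be the expansion of $\Phi$ in $h^{1/2}$, with $\eps=\hat\eps$. Its columns span a Lagrangian subspace of $\mathcal S$, on which $T$ acts as the scalar $\tau=e^{-2\pi\ii N}$. Hence $T$ acts as $\tau^{-1}$ on the quotient, and
\begin{equation}\label{quad}
T+T^{-1}=\tau+\tau^{-1}.
\end{equation}
Put $\psi_j^-=\eta_j^{-1}T\psi_j$ and $S_{ij}=\Omega(\psi_i^-,\psi_j)\in\KK$.

\begin{lemma}\label{lStokes}
Every eigenvector of $T$ in the span of the $\psi_j$ is a multiple of $\psi_\ell$ and has eigenvalue $\eta_\ell$. The matrix $S$ is diagonal, and $S_{jj}\ne0$ for $j\ne\ell$.
\end{lemma}
\begin{proof}
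By the symmetry of $G$, the coefficients of $\psi_j^-$ and $\psi_j$ have the same asymptotic expansions on the ray $\arg x=\pi$. The columns of (\ref{inner}) are linearly independent over $\KK$. So if $\sum c_j\psi_j$ is an eigenvector of $T$, its eigenvalue equals $\eta_j$ whenever $c_j\ne0$. By (\ref{quad}) the eigenvalue is the constant $\tau$ or $\tau^{-1}$. This forces $j=\ell$ and proves the first claim.

The coefficients of the $\psi_j$ decay as $x\to+\infty$. Hence the $\psi_j$ span a Lagrangian subspace, and so do the $\psi_j^-$. On the ray $\arg x=\pi$, the coefficients of $\psi_j^--\psi_j$ are $o(e^{-x}|x|^N)$. By (W2) and induction on the order in $h$, they decay exponentially there, together with their derivatives. Therefore
$$
0=\Omega(\psi_i^--\psi_i,\psi_j^--\psi_j)=S_{ji}-S_{ij}.
$$
Now (\ref{quad}) gives
$$
0=\Omega\big((T+T^{-1})\psi_i,\psi_j\big)=\Omega(T\psi_i,\psi_j)+\Omega(\psi_i,T\psi_j)=(\eta_i-\eta_j)S_{ij}.
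$$
Thus $S$ is diagonal.

If $S_{jj}=0$, then $\psi_j^-$ is orthogonal to all $\psi_i$ and so lies in their span. Comparison of expansions gives $\psi_j^-=\psi_j$. Then $\psi_j$ is an eigenvector of $T$, so $j=\ell$.
\end{proof}

\subsection{Passage to true solutions}

By Borel's lemma, choose a diagonal matrix function of $h>0$ with asymptotic expansion $\cN(h)$. In formulas involving true solutions, $\cN$ denotes this function.

\begin{lemma}\label{lMatch}
Let $\kappa\to+\infty$ and $\eps=\eps_\pm(\kappa)$. There is a matrix solution $\Psi_\pm$ whose columns form a basis of $\cU_\pm$ and such that, uniformly in $0\leqslant\pm\arg\theta\leqslant\pi$,
\begin{align*}
e^x\Psi_\pm\sim e^x\widehat\Psi,\qquad e^x\partial_x\Psi_\pm&\sim e^x\partial_x\widehat\Psi &&\text{for }\ x_0h\leqslant|\theta|\leqslant h^{1/2},\\
e^x\Psi_\pm\,\kappa^{-\cN}&\sim\widehat X &&\text{for }\ h^{1/2}\leqslant|\theta|\leqslant\pi/2 .
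\end{align*}
\end{lemma}
\begin{proof}
Fix an integer $r$. Let $\tilde v$ be either of the functions
\begin{align*}
&e^x\sum_{s\leqslant r}h^s\Psi_s &&\text{on }\ x_0h/5\leqslant|\theta|\leqslant2h^{1/2},\\
&\Big(\sum_{s\leqslant r}h^sX_s\Big)\kappa^{\cN} &&\text{on }\ h^{1/2}/5\leqslant|\theta|\leqslant2 .
\end{align*}
Up to logarithms, the term of order $s$ is $O(|x|^N|\theta|^s)$ in the first case and $O(|x|^{N-s})$ in the second. In both regions this is $O(h^{s/2-N})$. It follows from the recursions for the coefficients and from (\ref{ehat}) that
$$
\tilde v''-2\kappa\tilde v'+(2N\kappa\cot\theta-K)\tilde v=O(h^{r/3-C}).
$$
Here and below the constant $C$ in the exponent does not depend on $r$.

Put $Z=\tilde v'-A\tilde v$. By (\ref{Ric2}) the left-hand side above equals $Z'-(2\kappa-A)Z$. Take $\theta$ in the corresponding region of the lemma. Integrate the equation for $Z$ from $\theta+h^{1/2}e^{\pm\pi\ii/4}$ back to $\theta$. This segment lies in the domain of $\tilde v$, and $|A|\leqslant\kappa/8$ on it. The initial value is polynomially bounded and is damped by a factor $\exp(-ch^{-1/2})$. Hence $Z(\theta)=O(h^{r/3-C})$.

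Let $G_*(h)$ be a function with asymptotic expansion $G(h^{1/2},h^{1/2})$. At $\theta=h^{1/2}$ both functions $\tilde v$ equal $v_*+O(h^{r/3-C})$, where the invertible matrix $v_*=G_*(h)h^{-\cN/2}$ does not depend on $r$. Define $v$ by $v'=Av$ and $v(h^{1/2})=v_*$, and put $\Psi_\pm=e^{-x}v$.

Any point of either region can be reached from $h^{1/2}$ inside that region by a path with $\int|A|\,|d\theta|\leqslant C\log\kappa$. Since $(v-\tilde v)'=A(v-\tilde v)-Z$, Gronwall's inequality shows that $v-\tilde v$ and its derivative are $O(h^{r/3-C})$. As $r$ is arbitrary, the lemma follows.
\end{proof}

\begin{proposition}\label{pJump}
There are $\delta_j\in\KK$ such that, as $\kappa\to+\infty$,
\begin{equation}\label{jump}
e^{2\pi\kappa}\delta(\kappa)\sim\hat\delta:=\sum_{j=q}^p\delta_j(h)\exp\big(2(N-N_j(h))\log\kappa\big).
\end{equation}
The exponentials are expanded in powers of $h$. If $\ell$ is not exceptional, then $\delta_j\ne0$ for some $j\ne\ell$.
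\end{proposition}
\begin{proof}
We first identify the expansion of $w_\pm$ near zero. The matrix $\Omega(\Phi,\Psi_\pm)$ is singular by proposition \ref{pRay}. So its expansion $\Omega(\widehat\Phi,\widehat\Psi)$ is singular over $\KK$. If $\bc\ne0$ lies in the kernel of the latter, then $\widehat\Psi\bc$ lies in the span of the columns of $\widehat\Phi$ and is an eigenvector of $T$ with eigenvalue $\tau$. By lemma \ref{lStokes} the kernel is $\KK u_\ell$, and $\eta_\ell=\tau$. Thus $N_\ell(h)=N$.

It follows that the $\ell$-th column of $\Omega(\Phi,\Psi_\pm)$ is $O(h^\infty)$, while the other columns have a maximal minor bounded below by a power of $h$. We can therefore rescale $w_\pm$, by factors with nonzero limits, so that
$$
w_\pm=\Psi_\pm\big(u_\ell+O(h^\infty)\big).
$$

The integral in (\ref{Green}) now has an expansion in $\KK$. Indeed, for $x\leqslant x_0$ the solution $w_\pm$ is $\Phi$ times a vector, and the expansion of this vector is determined by the Cauchy data at $x_0$. For $x_0\leqslant x\leqslant h^{-1/2}$ we use lemma \ref{lMatch} and the exponential decay of the $\Psi_s$. The remaining part is $O(h^\infty)$ by (\ref{decay}). The leading term is a nonzero multiple of $h^\sigma$.

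Next we pass to the point $\theta=\pi$. By (\ref{per}) and the description of $\cU_\pm$ through decay, there are vectors $\mathbf e_\pm(h)$ such that
\begin{equation}\label{atpi}
\begin{split}
w_+(\pi+\theta)&=e^{-\pi\kappa}\,U\Pi\,\Psi_+(\theta)\,\kappa^{N-\cN}\mathbf e_+,\\
w_-(\pi+\theta)&=e^{-\pi\kappa}\,U\,\Psi_-(\theta)\,\kappa^{N-\cN}\mathbf e_- .
\end{split}
\end{equation}
Put $\theta=-\pi/2$ here. Since $N_\ell=N$, lemma \ref{lMatch} gives $e^{\pi\kappa/2}\kappa^{-N}w_\pm(\pi/2)\sim\widehat X(\pi/2)u_\ell$. Applying the same lemma and (\ref{eta}) to the right-hand sides, we find $\mathbf e_+\sim\hat{\mathbf e}$ and $\mathbf e_-\sim\eta^{-1}\hat{\mathbf e}$, where
\begin{equation}\label{evec}
\hat{\mathbf e}=\widehat X(e^{\pi\ii}\pi/2)^{-1}\,\Pi U^{-1}\widehat X(\pi/2)\,u_\ell=e^{-\pi\ii N}\Pi U^{-1}u_\ell+O(h).
\end{equation}
This is a power series in $h$ without logarithms.

Finally put $\theta=-x_0h$ in (\ref{atpi}). The Cauchy data of $\Psi_+$ and $\Pi\Psi_-$ at this point are asymptotic to those of $\widehat\Psi$ and $T\widehat\Psi$ at $x=e^{\pi\ii}x_0$. The matrix $U\Pi$ is orthogonal and $S$ is diagonal. Hence
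$$
e^{2\pi\kappa}\,\Omega(w_-,w_+)\big|_{\theta=\theta_1}\sim\sum_jS_{jj}\,\hat{\mathbf e}_j^{\,2}\,\kappa^{2(N-N_j)} .
$$
Dividing by the integral in (\ref{Green}) gives (\ref{jump}).

If $\ell$ is not exceptional, then by lemma \ref{lExc} the vector $U^{-1}u_\ell$ has a nonzero component with some index $j\ne\ell$. For this $j$ we have $\hat{\mathbf e}_j\ne0$ by (\ref{evec}) and $S_{jj}\ne0$ by lemma \ref{lStokes}. So $\delta_j\ne0$.
\end{proof}

\section{Energy levels of the two-body problem}\label{sLevels}

In this section we prove theorem \ref{main}. For a given $N$, let $d_N$ be the number of resonant indices. It is the multiplicity of the eigenvalue $\cE_N$ of $\cH^0$. Proposition \ref{pRay} applies with each resonant index in the role of $\ell$, and it gives $d_N$ functions $\eps_+$ with distinct limits. We first show that these account for all energy levels.

\subsection{Coulomb potential}

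Let $\mathfrak t$ be the quadratic form of $-\partial_\rho^2+Q$. Since $W\geqslant0$ and $-J^2\geqslant0$, we have $\mathfrak t[v]\geqslant\|v'-a\cot\rho\,v\|^2$. Let $u$ be a normalized eigenfunction of $\cH$. If $0\leqslant\chi\leqslant1$ is smooth and constant near each endpoint, then
\begin{equation}\label{IMS}
\mathfrak t[\chi u]-\int_0^\pi(g\cot\rho+\cE)|\chi u|^2d\rho=\|\chi'u\|^2 .
\end{equation}
Take $\chi=0$ near $0$ and $\chi=1$ on $[\pi/2,\pi]$. Along an energy level, the Hellmann--Feynman formula and (\ref{IMS}) give
$$
g\frac{d\cE}{dg}=-g\int\cot\rho\,|u|^2d\rho\leqslant-g\int\cot\rho\,|\chi u|^2d\rho\leqslant\max(\cE,0)+C .
$$
So $(\max(\cE,0)+C)/g$ does not increase. Hence every level satisfies $\cE\leqslant C_1g$ for $g\geqslant1$, with its own constant $C_1>0$.

Consider any eigenfunction with $\cE\leqslant C_1g$. In (\ref{IMS}) take $\chi$ supported where $-\cot\rho\geqslant C_1+1$ and equal to $1$ on some interval $[\rho_1,\pi]$. Then $\mathfrak t[\chi u]+g\|\chi u\|^2\leqslant C$. In particular, $u'$ is bounded in $\mathcal L^2$ on compact subsets of $[\rho_1,\pi)$. Let $\chi_1$ be a cutoff equal to $1$ on $[0,\rho_1]$ and to $0$ near $\pi$. Since $Y$ is bounded on its support,
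\begin{equation}\label{quasi}
\|u-\chi_1u\|\leqslant Cg^{-1/2},\qquad\|(\cH^0-\cE)\chi_1u\|\leqslant C .
\end{equation}

By (\ref{EN}), distinct eigenvalues of $\cH^0$ differ by at least $\sqrt g$. So (\ref{quasi}) and continuity in $g$ show that every level is $\cE_N+O(1)$ for one fixed $N$. They also show that a normalized eigenfunction with eigenvalue $\cE_N+O(1)$ lies within $o(1)$ of the corresponding eigenspace of $\cH^0$. Therefore, for large $g$, an interval of any fixed length around $\cE_N$ contains at most $d_N$ eigenvalues of $\cH$.

Conversely, multiply $w_+$ by a fixed cutoff equal to $1$ near $0$ and to $0$ near $\pi$. By (\ref{decay}) the result is an approximate eigenfunction with exponentially small relative error. Since $\cH$ is self-adjoint, it has an eigenvalue $\cE_N+\eps(z)$ with
\begin{equation}\label{phys}
\eps(z)=\eps_+(z)+O(e^{-cz}).
\end{equation}
This gives $d_N$ distinct eigenvalues. Hence they are simple, and there are no others at bounded distance from $\cE_N$. For large $g$ each of them coincides with exactly one analytic level. This is the required labelling. The first claim of the theorem follows from (\ref{phys}), (\ref{ehat}) and (\ref{refl}).

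We shall also need to differentiate the expansion of $\eps(z)$. The usual lower bound for a Coulomb singularity in dimension $n\geqslant2$ is $\mathfrak t\geqslant(g+1)|\cot\rho|-Cg^2$ for $g\geqslant1$. So $|\cot\rho|\leqslant\cH+Cg^2$ as forms. Our eigenvalue is separated from the rest of the spectrum by a fixed distance. On a small circle of fixed radius around it, $\|(\cH+Cg^2)(\cH-\cE)^{-1}\|\leqslant Cg^2$. By the Neumann series, this circle stays in the resolvent set under complex changes of $g$ of size at most $cg^{-2}$. The eigenvalue therefore continues holomorphically to such a disc and stays inside the circle. By Cauchy's estimates all derivatives of $\eps(z)$ are polynomially bounded. By appendix \ref{aAs} its expansion may be differentiated termwise.

\subsection{Oscillator potential}

Here $Y$ is bounded on $(0,\pi/2)$, and distinct eigenvalues of $\cH^0$ differ by at least $2\mu$. For large $\mu$, the min-max principle shows that the spectrum of $\cH$ consists of disjoint clusters, each with $d_N$ eigenvalues within $\sup|Y|$ of $\cE_N$. By continuity every level stays in one cluster.

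The value $\kappa=-\ii z$ lies in $\Sigma_+$, and the direction $\zeta=\ii$ of the physical ray is admissible. The solution $b^{1/4}w_+$ is regular at $\rho=0$. By (\ref{Ric}) it vanishes at $\rho=\pi/2$, together with its derivative, at least like a large power of $\cos\rho$. So it is an eigenfunction of $\cH$. We obtain all $d_N$ eigenvalues of the cluster in this way, with
$$
\eps(z)=\eps_+(-\ii z).
$$
This gives the labelling and the expansion. The Gevrey expansion (\ref{ehat}) holds in a sector of opening greater than $\pi$ bisected by the positive $z$-axis. Hence it may be differentiated termwise, and $\eps(z)$ is its Borel sum. The first claim is proved for both potentials.

\subsection{Exceptional and nonexceptional levels}

If $\ell$ is exceptional, then by lemma \ref{lExc} the functions $f(\rho)u_\ell$ form a reducing subspace on which $\cH=\cH^0+y_\ell$. So $\cE_N+y_\ell$ is an eigenvalue for all values of the coupling constant, and its label is $(\ell,k)$. This proves the second claim.

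Now let $\ell$ be nonexceptional. Write $\lambda$ for $\log\kappa$, and regard the series $\hat\delta$ of (\ref{jump}) as an element of the field $\mathbb C(\lambda)((h^{1/2}))$. Put $t_j=2(N-N_j)\in h\mathbb C[[h]]$. The series $e^{t_j\lambda}$ are eigenvectors of the $\KK$-linear operator $\partial_\lambda$. Their eigenvalues $t_j$ are distinct by (\ref{Nj}), so they are linearly independent over $\KK$.

By proposition \ref{pJump} there is $j\ne\ell$ with $\delta_j\ne0$. For this $j$ the series $t_j$ is nonconstant, so it is not a root of any nonzero polynomial over $\mathbb C$. Therefore
\begin{equation}\label{logs}
\Theta(\partial_\lambda)\hat\delta=\sum_j\delta_j\,\Theta(t_j)\,e^{t_j\lambda}\ne0\qquad\text{for every nonzero }\Theta\in\mathbb C[t].
\end{equation}

\emph{Divergence.} In particular $\hat\delta\ne0$. So $\delta(t)=c_1e^{-2\pi t}t^s(\log t)^l(1+o(1))$ as $t\to+\infty$, for some complex $c_1\ne0$, real $s$ and $l\in\mathbb Z_+$. The moments
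$$
\mathcal I_r=\int_{2\kappa_0}^\infty\delta(t)\,t^{r-1}dt
$$
thus satisfy $(|\mathcal I_r|/r!)^{1/r}\to1/(2\pi)$ and $\mathcal I_r/|\mathcal I_r|\to c_1/|c_1|$. By (\ref{refl}) we have $\delta(-t)=\overline{\delta(t)}$, so formula (\ref{CH}) gives
$$
\hat\eps_r=-\frac1{2\pi\ii}\big(\mathcal I_r-(-1)^r\,\overline{\mathcal I_r}\big)+O(C^r).
$$
For at least one parity of $r$ the expression in parentheses is comparable with $|\mathcal I_r|$. Since $|\eps_r|=|\hat\eps_r|$, the upper limit in the third claim equals $1/(2\pi)$.

\emph{Differential transcendence.} Suppose that $E$ satisfies an algebraic differential equation with coefficients meromorphic at infinity. The coupling constant is a meromorphic function of $\kappa$ at infinity, with a simple pole there. By (\ref{EC}) and (\ref{EO}), $\eps$ satisfies an equation of the same kind in the variable $\kappa$. Termwise differentiation shows that the series $\hat\eps$ satisfies it too.

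Among all nonzero differential polynomials with such coefficients that vanish at $\hat\eps$, choose one, $\mathcal P(f,f',\dots,f^{(r)})$, of least total degree. Here primes denote $d/d\kappa$. Multiplying by a power of $h$, we may assume that its coefficients are holomorphic at infinity. Put $\mathcal P_i=\partial\mathcal P/\partial f^{(i)}$. At least one $\mathcal P_i$ is a nonzero polynomial of smaller degree, so the series $\mathcal P_i(\hat\eps)$ are not all zero.

The functions $\mathcal P(\eps_\pm)$ have zero Gevrey expansion in sectors of opening greater than $\pi$. By Watson's theorem they vanish. Subtract the two equations and use (\ref{small}) with Cauchy's estimates. As $\kappa\to+\infty$ we get
$$
\sum_{i=0}^r\mathcal P_i(\eps_+)\,\delta^{(i)}=O(\kappa^Ce^{-4\pi\kappa}).
$$
The same estimates show that all derivatives of $e^{2\pi\kappa}\delta$ are polynomially bounded. So (\ref{jump}) may be differentiated termwise, and
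\begin{equation}\label{lin}
\sum_{i=0}^r\mathcal P_i(\hat\eps)\,(\partial-2\pi)^i\,\hat\delta=0,\qquad\partial=-h^2\partial_h+h\partial_\lambda .
\end{equation}
This is a nontrivial linear differential equation of order at most $r$.

The constants of $\partial$ in $\mathbb C(\lambda)((h^{1/2}))$ are the complex numbers. Indeed, $\partial\sum f_s(\lambda)h^s=0$ means $df_s/d\lambda=sf_s$ for all $s$, and for $s\ne0$ this has no nonzero rational solution. Hence the solutions of (\ref{lin}) in this field form a complex vector space of dimension at most $r$.

The operator $\partial_\lambda$ commutes with $\partial$, and the coefficients of (\ref{lin}) do not contain $\lambda$. So $\hat\delta,\partial_\lambda\hat\delta,\dots,\partial_\lambda^r\hat\delta$ are all solutions. By (\ref{logs}) these $r+1$ series are linearly independent over $\mathbb C$. This contradiction completes the proof of theorem \ref{main}.\qed

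\section{Conclusion}

Theorem \ref{main} determines the extent of the quasi exact solvability of the two-body problem on ${\bf S}^n$. Every Coulomb or oscillator level is a one-body level, plus the explicit shift $y_\ell/(2mR^2)$, plus a remainder that tends to zero for strong coupling. The remainder vanishes in the two families (\ref{exc}). In every other case it is differentially transcendental, whether the radial problem is a single Heun equation or a coupled system. The alternative is decided by whether the rotation $U=e^{\pi\alpha J}$, which relates the collision to the antipodal configuration, preserves the line spanned by $u_\ell$.

The theorem concerns levels as functions of the coupling constant. It does not exclude explicit eigenvalues at isolated values of that constant. Nor does it exclude formulas that themselves involve differentially transcendental functions, such as the gamma function.

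\appendix
\numberwithin{equation}{section}
\section{Asymptotic expansions}\label{aAs}

A function holomorphic in a sector has a \emph{Gevrey expansion} $\sum f_r\kappa^{-r}$ if, in every proper subsector, the remainder after $r$ terms is at most $C^{r+1}r!\,|\kappa|^{-r}$. Such functions form a differential algebra that contains the functions holomorphic at infinity. \emph{Watson's theorem} states that in a sector of opening greater than $\pi$ such a function is determined by its expansion and equals its Borel sum. For these facts and the next one see \cite{Balser}, \cite{LR}.

We use the \emph{Ramis--Sibuya theorem} in the following form. Let $f_\pm$ be bounded and holomorphic in $\Sigma_\pm$, and let $f_--f_+=O(e^{-c|\kappa|})$ on $\Sigma_+\cap\Sigma_-$. Then $f_+$ and $f_-$ have a common Gevrey expansion, and its coefficients satisfy
\begin{equation}\label{CH}
f_r=-\frac1{2\pi\ii}\int_{t\in\mathbb R,\ |t|>2\kappa_0}(f_--f_+)(t)\,t^{r-1}dt+O(C^r).
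\end{equation}
To obtain (\ref{CH}), take $f_-$ above the real axis and $f_+$ below it, and subtract the Cauchy integral of the jump. The difference is holomorphic at infinity.

Finally, suppose that a smooth function on a half-line has an asymptotic expansion in descending powers of $\kappa^{1/2}$ with coefficients polynomial in $\log\kappa$. If each of its derivatives is polynomially bounded, then the expansion may be differentiated termwise. To see this, apply the inequality $|f'|\leqslant2t^{-1}\sup|f|+t\sup|f''|$ to the remainders on intervals of length $t=\kappa^{-s}$ with large $s$, and use induction.

\section{The Whittaker equation}\label{aWh}

Let $\mathcal L=\partial_x^2-1+2N/x-L_j(L_j-1)/x^2$. The regular solution of $\mathcal Lw=0$ is $e^{-x}x^{L_j}\,{}_1F_1(L_j-N;2L_j;2x)$. It decays in $|\arg x|<\pi/2$ if and only if $N-L_j\in\mathbb Z_+$, and then the confluent series is a polynomial.

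There is a solution $\mathcal W$ with a full asymptotic expansion $e^{-x}x^N(1+O(1/x))$ in $|\arg x|<3\pi/2$. There is also a solution $\mathcal W_1=e^xx^{-N}(1+O(1/x))$ near the ray $\arg x=\pi$. See \cite[chapter 7]{Olver}. Variation of constants gives two consequences.

\smallskip
(W1) Consider formal series of the form $e^{-x}x^N$ times a polynomial in $\log x$ with coefficients in $\mathbb C((x^{-1/2}))$. Suppose that $f$ has an expansion $\hat f$ of this form in $|\arg x|<3\pi/2$, and that $\mathcal L\hat w=\hat f$ for a series $\hat w$ of the same form. Then $\mathcal Lw=f$ has a unique solution with expansion $\hat w$ in this sector.

Indeed, $\mathcal W\int^x\mathcal W^{-2}\int_{+\infty}\mathcal Wf$ is a solution with an expansion of this form, obtained by termwise integration. Two formal solutions of this form differ by a multiple of the expansion of $\mathcal W$.

\smallskip
(W2) On the ray $\arg x=\pi$, let $\mathcal Lw=O(e^x|x|^C)$ and $w=o(e^{-x}|x|^N)$. Then $w$ and $w_x$ are $O(e^x|x|^{C'})$ for some $C'$.

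Indeed, the same integral formula, with $\mathcal W_1$ and $-\infty$ in place of $\mathcal W$ and $+\infty$, gives a particular solution of this size. The second assumption shows that $w$ differs from it by a multiple of $\mathcal W_1$.

\end{document}
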